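\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{\bf Claim}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\T{{\mathbb{T}}}
\def\Z{{\mathbb{Z}}}
\def\eps{\varepsilon}
\def\hX{\widehat{X}}
\def\emb{\hookrightarrow}

\begin{document}

\title[Rigid theorems beyond strongly NSS groups]{Rigid theorems for equivalence relations induced by TSI Polish groups beyond the strongly NSS case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 22A05, 46A16, 46B28, 46L10}
\keywords{Borel reduction, TSI Polish group, equivalence relation, approximation property}

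\begin{abstract}
For a Polish group $G$, let $E(G)$ be the coset equivalence relation of the group of convergent sequences in $G^\omega$. Ding and Zheng obtained a continuous homomorphism from a Borel reduction of $E(G)$ to $E(H)$ when $H$ is a closed subgroup of a countable product of TSI strongly NSS Polish groups. We extend their theorem to a strictly larger class, the $c_0$-free groups, with a necessary and sufficient condition when $G$ is connected and $H$ contains an arc. The class includes the unitary groups of ${\rm II}_1$ factors. We also show that the theorem fails for general TSI groups $H$.

For separable Banach spaces we allow an arbitrary target $Y$. If $X$ has the bounded approximation property, or if $Y=c_0$, then $E(X)\le_BE(Y)$ iff $X$ embeds linearly into $Y$. If $X$ is approximable, for instance reflexive, then $E(X)\le_BE(Y)$ iff $Y$ contains either $X$ or an explicit space $\hX$ of convergent sequences. The second alternative cannot be omitted, which answers a question of Ding and Zheng in the negative. We answer another of their questions by proving that $E(G)<_BE(\R)$ iff $E(G)\le_BE_0^\omega$.
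\end{abstract}
\maketitle

\section{Introduction}

Borel reducibility was designed to compare classification problems. Once an equivalence relation is attached to each Polish group, it also compares the groups, and one can ask how much of their structure it detects. Ding and Zheng~\cite{DZ1} attached to a Polish group $G$ the relation $E(G)$ on $G^\omega$ given by
$$xE(G)y\iff\big(x(n)y(n)^{-1}\big)_n\mbox{ converges in }G.$$
A \emph{Rigid Theorem} says that $E(G)\le_BE(H)$ can only hold for an algebraic reason. Such theorems were proved for locally compact abelian groups in~\cite{DZ2}. They were extended in~\cite{DZ3} to many \emph{TSI} Polish groups, that is, groups with a compatible two-sided invariant metric.

A Polish group is \emph{strongly NSS} if it has an identity neighborhood $V$ such that every sequence $(h_n)$ whose products $h_{n_0}\cdots h_{n_k}$, $n_0<\cdots<n_k$, all lie in $V$ converges to $1$. The main theorem of~\cite{DZ3} is the following.

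\begin{theorem}[Ding--Zheng, {\cite[Theorem 1.4]{DZ3}}]\label{old}
Suppose that $G$ is TSI Polish, that $H$ is a closed subgroup of a countable product of TSI strongly NSS Polish groups, and that $E(G)\le_BE(H)$. Then some countable intersection $W$ of open subgroups of $G$ admits a continuous homomorphism $S:W\to H$ with non-archimedean kernel. Conversely, such an $S$ yields $E(G)\le_BE(H)$ provided that $W=G$, the range of $S$ is closed, and $[0,1]$ embeds into $H$.
\end{theorem}

As in~\cite{DZ3}, a \emph{Fr\'echet space} is a completely metrizable real topological vector space, not necessarily locally convex. We write $X\emb Y$ if $X$ is isomorphic to a closed linear subspace of $Y$. Ding and Zheng proved that
\begin{equation}\label{rigid}
E(X)\le_BE(Y)\iff X\emb Y
\end{equation}
for separable Fr\'echet spaces when $Y$ is a target as in Theorem~\ref{old}. For a Banach space $Y$ this means that $c_0\not\emb Y$. They asked whether \eqref{rigid} always holds \cite[Question 6.15]{DZ3}, and left open even whether $E(C[0,1])$ or $E(l_p)$ is Borel reducible to $E(c_0)$. Zheng~\cite{Z} later treated locally compact groups $G$ with open identity component. The targets there are pro-Lie, so they still belong to the class in Theorem~\ref{old}. We know of no earlier Rigid Theorem for targets outside this class.

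Our first result enlarges the class. We call a TSI Polish group \emph{$c_0$-free} if it has no sequence that behaves like the unit vector basis of $c_0$, in the sense of Definition~\ref{flat}. Every target in Theorem~\ref{old} is $c_0$-free. So is the unitary group of every finite von Neumann algebra with separable predual.

A \emph{$\delta$-chain} is a finite sequence in which consecutive terms are at distance less than $\delta$. A continuous homomorphism $S$ between TSI Polish groups is \emph{light} if for every $\eps>0$ there is a $\delta>0$ such that, for every $\delta$-chain $1=g_0,\ldots,g_k$,
$$\forall i\le k\ \big(d(S(g_i),1)<\delta\big)\ \Longrightarrow\ d(g_k,1)\le\eps.$$
This is a uniform version of the condition in \cite[Proposition 6.3]{DZ3}. Applied to chains in $\ker(S)$, it shows that $\ker(S)$ is non-archimedean.

\begin{theorem}[Rigid Theorem for $c_0$-free groups]\label{main}
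Let $G,H$ be TSI Polish groups with $H$ $c_0$-free, and let $W$ be the intersection of all open subgroups of $G$. If $E(G)\le_BE(H)$, then there is a light homomorphism $W\to H$.

If $G=W$, for instance if $G$ is connected, and $[0,1]$ embeds into $H$, then $E(G)\le_BE(H)$ iff there is a light homomorphism $G\to H$.
\end{theorem}

The unitary group $U(N)$ of a ${\rm II}_1$ factor, with the strong topology, has no nontrivial continuous homomorphism into a strongly NSS group. Thus Theorem~\ref{old} does not apply to it. Theorem~\ref{main}, combined with a theorem of Enomoto and Izumi~\cite{EI}, gives the following.

\begin{theorem}[Rigid Theorem for ${\rm II}_1$ factors]\label{factors}
Let $M,N$ be ${\rm II}_1$ factors with separable preduals. Then $E(U(M))\le_BE(U(N))$ iff $M$ or $M^{\rm op}$ is isomorphic to a von Neumann subalgebra of a corner of $N$.
\end{theorem}

Light homomorphisms also lead to a positive answer to \cite[Question 4.4]{DZ3}. Here $E_0$ is eventual equality on $2^\omega$.

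\begin{theorem}\label{gap}
For every Polish group $G$, we have $E(G)<_BE(\R)$ iff $E(G)\le_BE_0^\omega$.
\end{theorem}

Some hypothesis on $H$ is needed in Theorems~\ref{old} and~\ref{main}.

\begin{theorem}\label{disconnected}
For every TSI Polish group $G$ there is a totally disconnected TSI Polish group $H$ with $E(G)\le_BE(H)$. For $G=\R$, one can take for $H$ a closed subgroup of $c_0$.
\end{theorem}

For vector spaces, however, we prove a Linearization Theorem (Theorem~\ref{linear}) that makes no assumption on the target. Its first consequence covers targets such as $L_0[0,1]$.

\begin{theorem}[Rigid Theorem for Fr\'echet spaces]\label{frechet}
Let $X,Y$ be separable Fr\'echet spaces with $c_0\not\emb Y$. Then $E(X)\le_BE(Y)$ iff $X\emb Y$.
\end{theorem}

Its main use is for targets that contain $c_0$. An \emph{exhaustion} of $X$ is a sequence $X_0\subseteq X_1\subseteq\cdots$ of finite-dimensional subspaces with dense union. For a Banach space $X$ with any fixed exhaustion, let
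$$\hX=\Big\{z\in\prod_nX_n:(z(n))\mbox{ converges in }X\Big\},\qquad\|z\|=\sup_n\|z(n)\|.$$
Spaces of this kind are familiar from the study of the approximation property (see~\cite{Lu,JO}). Following Kalton~\cite{K12}, a separable Banach space is \emph{approximable} if its identity map is the pointwise limit of an equi-uniformly continuous sequence of maps with relatively compact ranges. Spaces with the bounded approximation property (BAP) are approximable, and so are all spaces with separable dual~\cite{K12}.

\begin{theorem}[Rigid Theorem for Banach spaces]\label{banach}
Let $X,Y$ be separable Banach spaces.
\begin{enumerate}
\item If $E(X)\le_BE(Y)$, then $X\emb Y$ or $\hX\emb Y$.
\item If $X$ is approximable, then the converse of {\rm(1)} holds.
\item If $X$ has the BAP, or if $Y=c_0$, then $E(X)\le_BE(Y)$ iff $X\emb Y$.
\end{enumerate}
\end{theorem}

Thus \eqref{rigid} holds for every separable Banach space $Y$ as soon as the Banach space $X$ has a Schauder basis. We also obtain that $E(c_0)<_BE(C[0,1])$, and that $E(l_p)$ and $E(c_0)$ are incomparable for $0<p<\infty$. Nevertheless, the general question has a negative answer.

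\begin{theorem}\label{counter}
There is a separable reflexive Banach space $X$ such that $E(X)\le_BE(\hX)$ but $X\not\emb\hX$. Moreover, $E(X\oplus c_0)\sim_BE(\hX)$.
\end{theorem}

We do not know whether approximability is needed in Theorem~\ref{banach}(2).

Section 2 extracts two uniform estimates from a Borel reduction. Section 3 contains the proofs of Theorems~\ref{main}--\ref{gap}. The Linearization Theorem and Theorem~\ref{frechet} are proved in Section 4, and Theorem~\ref{banach} in Section 5. The examples for Theorems~\ref{disconnected} and~\ref{counter} are given in Section 6.

\section{Preliminaries}

Each TSI Polish group carries a fixed compatible two-sided invariant metric $d$, which is necessarily complete. We put $|g|=d(g,1)$. For $x\in G^\omega$, let $x[a,b]=x(a)\cdots x(b)$. Following~\cite{DZ1,DZ3}, define
\begin{align*}
xE_*(G)y&\iff\big(x[0,n]\,y[0,n]^{-1}\big)_n\mbox{ converges},\\
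xE(G;0)y&\iff d(x(n),y(n))\to0.
\end{align*}
Passing to partial products shows that $E_*(G)\sim_BE(G)$. Invariance and completeness give $d(x[a,b],y[a,b])\le\sum_{n=a}^bd(x(n),y(n))$ and
\begin{equation}\label{cauchy}
xE_*(G)y\iff\lim_a\,\sup_{b\ge a}\,d(x[a,b],y[a,b])=0.
\end{equation}
If $G$ is isomorphic to a closed subgroup of $H$, then clearly $E(G)\le_BE(H)$. We use the following two known lemmas.

\begin{lemma}[{\cite[Lemma 6.9]{DZ1}, \cite[Lemma 2.6]{DZ3}}]\label{additive}
Suppose that the sets $F_n$ are finite, that $E$ is a Borel equivalence relation on $\prod_nF_n$ containing eventual equality, and that $E\le_BE_*(H)$ with $H$ TSI Polish. Then there are a set $I=\{n_0<n_1<\cdots\}$, a point $w\in\prod_{n\notin I}F_n$, and maps $T_j:F_{n_j}\to H^{k_j}$, $k_j\ge1$, such that
$$x\mapsto T_0(x(n_0))^\smallfrown T_1(x(n_1))^\smallfrown\cdots$$
reduces the restriction of $E$ to $\{x:x\mbox{ extends }w\}$ to $E_*(H)$.
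\end{lemma}

\begin{lemma}[{\cite[Lemma 2.9]{DZ3}}]\label{absorb}
If $G,H$ are TSI Polish groups, $[0,1]$ embeds into $H$, and $E(G)\le_BE(H)\times E(G;0)$, then $E(G)\le_BE(H)$.
\end{lemma}

In the rest of this section, $G$ and $H$ are TSI Polish groups.

\begin{definition}
Let $1\in D_n\subseteq G$, and let $S_n:D_n\to H$ satisfy $S_n(1)=1$. Write $Sx=(S_n(x(n)))_n$. We call $(S_n)$ a \emph{reducing sequence} on $(D_n)$ if, for all $x,y\in\prod_nD_n$,
$$xE_*(G)y\iff xE(G;0)y\ \mbox{ and }\ Sx\,E_*(H)\,Sy.$$
\end{definition}

Padding with $1$ shows that subsequences of reducing sequences are reducing. The next lemma is essentially contained in \cite[Section 3]{DZ3}. We prove it in the form we need.

\begin{lemma}\label{exist}
If $E(G)\le_BE(H)$, then every sequence of finite sets $D_n\subseteq G$ containing $1$ carries a reducing sequence.
\end{lemma}

\begin{proof}
Put $F_0=D_0$ and $F_n=(F_0\cdots F_{n-1})^{-1}(D_0\cup\cdots\cup D_n)$. These finite sets contain $1$. Apply Lemma~\ref{additive} to the restriction of $E_*(G)$ to $\prod_nF_n$. Let $u_j=w[n_{j-1}+1,n_j-1]$, where $n_{-1}=-1$ and empty products are $1$.

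For $x\in\prod_jD_j$, let $x'\in\prod_nF_n$ extend $w$ with $x'(n_j)=u_j^{-1}x(j)$. For $n_j\le n<n_{j+1}$ we have $x'[0,n]y'[0,n]^{-1}=x[0,j]y[0,j]^{-1}$. Hence the concatenation $\psi(x)$ of the blocks $T_j(u_j^{-1}x(j))$ reduces $E_*(G)$ on $\prod_jD_j$ to $E_*(H)$.

Let $P_j(g)$ be the ordered product of the entries of $T_j(u_j^{-1}g)$. Put
$$b_j=P_0(1)\cdots P_{j-1}(1),\qquad S_j(g)=b_jP_j(g)b_{j+1}^{-1}.$$
Then $S_j(1)=1$. At the end of the $j$th block, $\psi(x)[0,i]\psi(y)[0,i]^{-1}$ equals $(Sx)[0,j](Sy)[0,j]^{-1}$. Let $\rho_j(x,y)$ be the largest distance between the products of corresponding initial segments of the $j$th blocks of $\psi(x)$ and $\psi(y)$. It depends only on $x(j)$ and $y(j)$, and
$$xE_*(G)y\iff\rho_j(x,y)\to0\ \mbox{ and }\ Sx\,E_*(H)\,Sy.$$

Since $E_*(G)\subseteq E(G;0)$, it remains to show that $xE(G;0)y$ implies $\rho_j(x,y)\to0$. Otherwise there is an infinite set $J$ with $\inf_{j\in J}\rho_j(x,y)>0$ and $\sum_{j\in J}d(x(j),y(j))<\infty$. Let $z$ agree with $y$ on $J$ and with $x$ elsewhere. Then $xE_*(G)z$ but $\rho_j(x,z)\not\to0$, a contradiction.
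\end{proof}

For tuples $s=(s_1,\ldots,s_k)$ and $t=(t_1,\ldots,t_k)$ of group elements, let
$$\Delta(s,t)=\max_{m\le k}d(s_1\cdots s_m,t_1\cdots t_m).$$
By invariance, $d(s_i\cdots s_m,t_i\cdots t_m)\le2\Delta(s,t)$ for $i\le m\le k$.

\begin{lemma}\label{uniform}
Let $(S_n)$ be a reducing sequence on $(D_n)$, and let $\eps>0$. There are $\delta>0$ and $N$ such that the following hold for all $k$, all $N\le n_1<\cdots<n_k$, and all $s,t\in\prod_{i}D_{n_i}$, where $Ss=(S_{n_i}(s_i))_i$.
\begin{enumerate}
\item[(A)] If $\Delta(s,t)<\delta$, then $\Delta(Ss,St)<\eps$.
\item[(B)] If $\max_id(s_i,t_i)<\delta$ and $\Delta(Ss,St)<\delta$, then $\Delta(s,t)<\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (A) fails for all $\delta$ and $N$. For each $j$ choose a counterexample $s^j,t^j$ with $\delta=2^{-j}$, on indices larger than all those used before. Let $x$ consist of the tuples $s^j$ in their positions, with $1$ elsewhere. Form $y$ from the $t^j$ in the same way. Since $\sum_j2\Delta(s^j,t^j)<\infty$, \eqref{cauchy} gives $xE_*(G)y$. Since $\Delta(Ss^j,St^j)\ge\eps$ for all $j$, it also shows that $Sx\,E_*(H)\,Sy$ fails. This is a contradiction.

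If (B) fails for all $\delta$ and $N$, the same construction gives $x,y$ with $xE(G;0)y$ and $Sx\,E_*(H)\,Sy$ for which $xE_*(G)y$ fails. This is again a contradiction.
\end{proof}

\begin{lemma}\label{limit}
\begin{enumerate}
\item Let $(S_n)$ be reducing on $(D_n)$, and let $\Gamma$ be a subgroup of $G$ each of whose elements lies in all but finitely many $D_n$. If $(S_n)$ converges pointwise on $\Gamma$ to a homomorphism $S$, then $S$ extends to a light homomorphism $\overline\Gamma\to H$.
\item A homomorphism $S:G\to H$ is light iff the constant sequence $S,S,\ldots$ is reducing.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (A) with $k=1$, the map $S$ is uniformly continuous, so it extends to a continuous homomorphism on $\overline\Gamma$. Given $\eps$, take $\delta$ from Lemma~\ref{uniform}. Let $1=g_0,\ldots,g_k$ be a $\delta$-chain in $\Gamma$ with all $|S(g_i)|<\delta$. Place $s=(g_{i-1}^{-1}g_i)_{1\le i\le k}$ and $t=(1,\ldots,1)$ on the indices $n+1,\ldots,n+k$. As $n\to\infty$, we have $\Delta(Ss,St)\to\max_i|S(g_i)|<\delta$. So (B) gives $|g_k|<\eps$. By density, $|g_k|\le\eps$ for all such chains in $\overline\Gamma$.

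(2) One direction follows from (1). Let $S$ be light. Clearly $xE_*(G)y$ implies $xE(G;0)y$ and $Sx\,E_*(H)\,Sy$. Conversely, assume these two conditions, and let $\delta$ witness lightness for $\eps$. For large $a$ and any $b\ge a$, the identity followed by the elements $x[a,m]y[a,m]^{-1}$, $a\le m\le b$, is a $\delta$-chain whose image lies within $\delta$ of $1$. Hence $d(x[a,b],y[a,b])\le\eps$, and \eqref{cauchy} applies.
\end{proof}

\section{The Rigid Theorem on $c_0$-free groups}

\begin{definition}\label{flat}
Let $H$ be a TSI Polish group. A sequence $(h_n)$ in $H$ is \emph{$\eps$-flat} if there are $N,k\in\omega$ and elements $h_{n,l}\in H$, for $n\ge N$ and $l\le k$, such that $h_{n,0}=1$, $h_{n,k}=h_n$, and
$$d\big(h_{N,l(N)}\cdots h_{b,l(b)},\ h_{N,l'(N)}\cdots h_{b,l'(b)}\big)<\eps$$
for all $b\ge N$ and all $l,l':[N,b]\to\{0,\ldots,k\}$ with $\max_n|l(n)-l'(n)|\le1$.

The sequence is \emph{flat} if it is $\eps$-flat for every $\eps>0$. The group $H$ is \emph{$c_0$-free} if every flat sequence in $H$ converges to $1$.
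\end{definition}

Continuous homomorphisms are uniformly continuous, so they preserve flat sequences. In particular, flatness does not depend on the metric. The unit vector basis of $c_0$ is flat, as witnessed by $h_{n,l}=(l/k)e_n$. Thus $c_0$ is not $c_0$-free.

\begin{proposition}\label{class}
\begin{enumerate}
\item If a TSI Polish group $H$ is strongly NSS, then there is an $\eps>0$ such that every $\eps$-flat sequence in $H$ converges to $1$.
\item Closed subgroups and countable products of $c_0$-free groups are $c_0$-free.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $V$ witness that $H$ is strongly NSS, and choose $\eps$ so that $V$ contains the ball of radius $2\eps$ about $1$. Let $(h_{n,l})$ witness that $(h_n)$ is $\eps$-flat. We show by induction on $l$ that $\lim_nh_{n,l}=1$.

If this holds for $l$ but not for $l+1$, choose an infinite $J$ with $\sum_{n\in J}|h_{n,l}|<\eps$ and $\inf_{n\in J}|h_{n,l+1}|>0$. For finite $F\subseteq J$, apply Definition~\ref{flat} to the functions $l\cdot1_F$ and $(l+1)\cdot1_F$. It follows that the ordered product of the $h_{n,l+1}$, $n\in F$, lies in $V$. This contradicts the choice of $V$.

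(2) Apply the inclusion map or the coordinate projections to a flat sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $E(G)\le_BE(H)$. Choose a countable dense subgroup $\Gamma$ of $G$ such that $\Gamma\cap W$ is dense in $W$. Write $\Gamma$ as an increasing union of finite sets $D_n\ni1$, and let $(S_n)$ be a reducing sequence on $(D_n)$. For $\eps>0$, take $\delta$ from Lemma~\ref{uniform}, and let $W_\eps$ be the open subgroup generated by $\{g:|g|<\delta\}$.

Let $g,g'\in\Gamma\cap W_\eps$, and let $p_0<q_0<r_0<p_1<q_1<r_1<\cdots$. We claim that the sequence
$$h_n=S_{p_n}(g)\,S_{q_n}(g')\,S_{r_n}((gg')^{-1}),$$
which is defined for large $n$, is $\eps$-flat. There are $\delta$-chains $1=g_0,\ldots,g_k=g$ and $1=f_0,\ldots,f_k=gg'$. Repeating terms makes their lengths equal, and by density we may take them in $\Gamma$. For large $n$, put
$$h_{n,l}=S_{p_n}(g_l)\,S_{q_n}(g_l^{-1}f_l)\,S_{r_n}(f_l^{-1}).$$
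Given $l:[N,b]\to\{0,\ldots,k\}$, let $s_l$ be the concatenation of the triples $(g_{l(n)},\,g_{l(n)}^{-1}f_{l(n)},\,f_{l(n)}^{-1})$. Its partial products along the $n$th triple are $g_{l(n)}$, $f_{l(n)}$, and $1$. Hence $\Delta(s_l,s_{l'})<\delta$ whenever $\max_n|l(n)-l'(n)|\le1$. For $N$ large, the claim now follows from (A).

Let $g,g'\in\Gamma\cap W$. Since $W\subseteq W_\eps$ for every $\eps$, each sequence $(h_n)$ as above is flat, and so it tends to $1$. The indices were arbitrary. Therefore
\begin{equation}\label{triple}
\lim_{p\to\infty}\ \sup_{p<q<r}\big|S_p(g)S_q(g')S_r((gg')^{-1})\big|=0.
\end{equation}
Apply this to the pairs $(g,1)$ and $(1,g)$. For large $p<q<r$, both $S_p(g)$ and $S_q(g)$ are close to $S_r(g^{-1})^{-1}$. So $S(g)=\lim_nS_n(g)$ exists, and $S(g^{-1})=S(g)^{-1}$. Now \eqref{triple} shows that $S$ is a homomorphism on $\Gamma\cap W$. By Lemma~\ref{limit}(1), it extends to a light homomorphism on $W$.

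Conversely, let $S:G\to H$ be light. By Lemma~\ref{limit}(2), the map $x\mapsto(Sx,x)$ reduces $E_*(G)$ to $E_*(H)\times E(G;0)$. If $[0,1]$ embeds into $H$, then Lemma~\ref{absorb} gives $E(G)\le_BE(H)$.
\end{proof}

\begin{remark}\label{open}
If $H$ is strongly NSS, take $\eps$ from Proposition~\ref{class}(1). The same proof then gives a light homomorphism on the open subgroup $W_\eps$. This recovers \cite[Remark 6.5]{DZ3}.

A continuous homomorphism with closed range and non-archimedean kernel is light, by \cite[Lemma 6.2 and Proposition 6.3]{DZ3} and Lemma~\ref{limit}(2). Also, $W$ is the intersection of the subgroups generated by the balls of radius $2^{-n}$. So our results contain both halves of Theorem~\ref{old}.
\end{remark}

\subsection{Applications to unitary groups}

Let $M$ be a von Neumann algebra with separable predual and a faithful normal tracial state $\tau$. Its unitary group $U(M)$ is a TSI Polish group under the metric $\|u-v\|_2$ of the Hilbert space $L^2(M,\tau)$. The next proof uses the standard device of the vector of least norm in a convex set.

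\begin{proposition}\label{unitary}
The group $U(M)$ is $c_0$-free.
\end{proposition}

\begin{proof}
Let $N$, $k$, and $(h_{n,l})$ witness that $(h_n)$ is $\eps$-flat. It suffices to show that $\limsup_n\|h_n-1\|_2\le2\eps$.

For $n\ge N$, let $\mathcal U_n$ be the set of unitary operators $\xi\mapsto h_{n,l}\,\xi\,h_{n,l'}^{-1}$ on $L^2(M,\tau)$ with $|l-l'|\le1$. It contains the identity. Let $K_n$ be the closed convex hull of $\bigcup_{b\ge n}\mathcal U_n\cdots\mathcal U_b(1)$. By flatness, $K_n$ lies in the closed ball of radius $\eps$ about $1$. Also $K_{n+1}\subseteq\mathcal U_nK_{n+1}\subseteq K_n$.

Let $\xi_n$ be the element of least norm in $K_n$. The norms $\|\xi_n\|_2$ are nondecreasing and bounded, so $\theta_n=(\|\xi_{n+1}\|_2^2-\|\xi_n\|_2^2)^{1/2}\to0$. Minimality gives $\|\zeta-\xi_n\|_2^2\le\|\zeta\|_2^2-\|\xi_n\|_2^2$ for $\zeta\in K_n$. Hence every vector in $\mathcal U_n\xi_{n+1}$ is within $\theta_n$ of $\xi_n$. Comparing the pairs $(l+1,l)$ and $(l,l)$, we get
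$$\|h_{n,l+1}\xi_{n+1}-h_{n,l}\xi_{n+1}\|_2\le2\theta_n\qquad(l<k).$$
So $\|h_n\xi_{n+1}-\xi_{n+1}\|_2\le2k\theta_n$, and therefore $\|h_n-1\|_2\le2\eps+2k\theta_n$.
\end{proof}

If $M$ is a ${\rm II}_1$ factor and $m\ge1$, each $u\in U(M)$ commutes with some projections $p_1,\ldots,p_m$ of trace $1/m$ and sum $1$. Then $u$ is the product of the unitaries $up_i+1-p_i$, each of which generates a subgroup of diameter at most $2/\sqrt m$. So every continuous homomorphism from $U(M)$ to a strongly NSS group is trivial. The class of $c_0$-free groups is thus strictly larger than the class in Theorem~\ref{old}.

\begin{proof}[Proof of Theorem~\ref{factors}]
$(\Leftarrow)$. If $\theta$ embeds $M$ into a corner of $N$, then $u\mapsto\theta(u)+1-\theta(1)$ multiplies distances by a positive constant. So it embeds $U(M)$ as a closed subgroup of $U(N)$. Inversion shows that $U(M^{\rm op})\cong U(M)$.

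$(\Rightarrow)$. The group $U(M)$ is connected. Theorem~\ref{main} and Proposition~\ref{unitary} give a light, hence nontrivial, homomorphism $\pi:U(M)\to U(N)$. By \cite[Theorem 1.4]{EI}, every normalized continuous positive definite class function on $U(M)$ has the form $\sum_{p,q\ge0}c_{p,q}\tau^p\overline\tau^q$ with $c_{p,q}\ge0$. Apply this to $\tau_N\circ\pi$. Let $\overline M\cong M^{\rm op}$ be the conjugate algebra, and put
$$\rho_{p,q}(u)=u^{\otimes p}\otimes\overline u^{\otimes q}\in M^{\otimes p}\otimes\overline M^{\otimes q}.$$
The representations $\pi$ and $\bigoplus_{c_{p,q}>0}\rho_{p,q}$ give the same function on $U(M)$ under suitable faithful normal traces. So they generate isomorphic von Neumann algebras. As $\pi$ is nontrivial, $c_{p,q}>0$ for some $(p,q)\ne(0,0)$. Put $\rho=\rho_{p,q}$. Then $P=\rho(U(M))''$ is a normal quotient of $\pi(U(M))''$, hence isomorphic to a direct summand of it. Interchanging $M$ and $\overline M$ if necessary, assume that $p\ge1$. Since $M$ is a factor, it suffices to find a nonzero normal $*$-homomorphism $M\to P$.

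If $p+q=1$, then $P=M$. Suppose that $p+q\ge2$, and write $1=e+f+g$ with projections of trace $1/3$. Let $r\in P$ be the coefficient of $ab^{p-1}c^{-q}$ in the trigonometric polynomial $\rho(ae+bf+cg)$, where $a,b,c\in\T$. Expanding the tensor product shows that $r$ is a projection and that
$$r\rho(u+v+w)=\sum_{i=1}^pv^{\otimes(i-1)}\otimes u\otimes v^{\otimes(p-i)}\otimes\overline w^{\otimes q}$$
for $(u,v,w)\in U(eMe)\times U(fMf)\times U(gMg)$. This is a unitary representation of the product group in $rPr$. On the first factor it extends linearly to a unital normal $*$-homomorphism $\theta:eMe\to rPr$.

Embed $SU(3)$ diagonally into the other two factors, using unital copies of $M_3(\mathbb C)$ in $fMf$ and $gMg$. Since $p+q\ge2$, we obtain a nontrivial representation of $SU(3)$ that commutes with $\theta(eMe)$. Every nontrivial irreducible representation of $SU(3)$ has dimension at least $3$. Hence $rPr$ contains nonzero $3\times3$ matrix units commuting with $\theta(eMe)$. They give the required map on $eMe\otimes M_3(\mathbb C)\cong M$.
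\end{proof}

\subsection{A gap between $E_0^\omega$ and $E(\R)$}

By \cite[Theorem 1.2]{DZ3}, $G$ is TSI whenever $E(G)\le_BE(H)$ with $H$ TSI. By \cite[Theorem 1.3]{DZ3}, each of $E(G)\le_BE_0^\omega$ and $E(G)\le_BE(\R;0)$ holds exactly when $G$ is TSI and non-archimedean.

\begin{proof}[Proof of Theorem~\ref{gap}]
Interleaving with zeros reduces $E(\R;0)$ to $E(\R)$. Since $\R$ is not non-archimedean, the results just quoted give $(\Leftarrow)$. For $(\Rightarrow)$, it suffices to show that if $G$ is TSI, is not non-archimedean, and satisfies $E(G)\le_BE(\R)$, then $E(\R)\le_BE(G)$.

By Remark~\ref{open}, there is a light homomorphism $S$ from an open subgroup $W'$ of $G$ to $\R$. Its kernel is non-archimedean, and hence is not open. So there are $g_n\to1$ in $W'$ with $t_n=S(g_n)\in(0,2^{-n})$. For $x\in\R^\omega$, put
$$\theta(x)(n)=g_n^{\lfloor x(n)/t_n\rfloor}.$$
Then $|S(\theta(x)(n))-x(n)|<2^{-n}$, so $xE_*(\R)y$ iff $S\theta(x)\,E_*(\R)\,S\theta(y)$. When this holds, $\theta(x)(n)\theta(y)(n)^{-1}=g_n^{j_n}$ with $j_nt_n\to0$. Lightness, applied to the chains $1,g_n,\ldots,g_n^{|j_n|}$, then gives $\theta(x)E(G;0)\theta(y)$. By Lemma~\ref{limit}(2), the Borel map $\theta$ reduces $E_*(\R)$ to $E_*(G)$.
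\end{proof}

\section{The Linearization Theorem on Fr\'echet spaces}

On a Fr\'echet space we use an invariant metric $\|u-v\|$ with balanced balls, so that $\|tv\|\le\|v\|$ for $|t|\le1$ (see \cite[Theorem 1.24]{Ru}). For an exhaustion $(X_n)$ of $X$, put $X_\infty=\bigcup_nX_n$. Fix a Hamel basis $(e_i)$ of $X_\infty$ such that each $X_n$ is spanned by an initial segment of it.

For a general target, a reducing sequence need not converge, and it need not be asymptotically additive. We restore additivity by cutting each vector into many equal pieces and passing the pieces through different maps $S_n$.

\begin{theorem}[Linearization Theorem]\label{linear}
Let $X,Y$ be separable Fr\'echet spaces with $E(X)\le_BE(Y)$. Let $(X_n)$ be an exhaustion of $X$, and let $C_n\subseteq X_n$ be compact sets containing $0$. Then there are linear maps $L_n:X_n\to Y$ that form a reducing sequence on $(C_n)$. In particular, for $v_n\in C_n$,
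\begin{equation}\label{series}
\sum_nv_n\mbox{ converges}\iff v_n\to0\ \mbox{ and }\ \sum_nL_nv_n\mbox{ converges}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Gamma$ be the rational span of $(e_i)$. Write it as an increasing union of finite sets $K_k\ni0$, $k\ge1$. Split $\omega$ into consecutive intervals $I_1,I_2,\ldots$ with $|I_k|=2k$. For $n\in I_k$, put $D_n=\frac1{2k}K_k\cup\frac1kK_k$. Take a reducing sequence $(S_n)$ on $(D_n)$, and define
$$\Phi_k(v)=\sum_{n\in I_k}S_n\Big(\frac v{2k}\Big)\qquad(v\in K_k).$$

\begin{claim}
The sequence $(\Phi_k)$ is reducing on $(K_k)$.
\end{claim}

\noindent\emph{Proof of Claim 1.}
Let $x,y\in\prod_kK_k$. We may assume that $x(k)-y(k)\to0$. For $n\in I_k$, put $x'(n)=x(k)/2k$ and $y'(n)=y(k)/2k$. On the block $I_k$, the value of $\Delta$ for $x',y'$ is $\|x(k)-y(k)\|$, which tends to $0$. By (A), the value of $\Delta$ for $Sx',Sy'$ on $I_k$ also tends to $0$. So each of the series $\sum(x'-y')$ and $\sum(Sx'-Sy')$ converges iff it converges after grouping by blocks. These two series converge together because $(S_n)$ is reducing. The grouped series are $\sum_k(x(k)-y(k))$ and $\sum_k(\Phi_k(x(k))-\Phi_k(y(k)))$.
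\hfill$\Box$\medskip

\begin{claim}
For $u,v\in\Gamma$, we have $\Phi_k(u+v)-\Phi_k(u)-\Phi_k(v)\to0$.
\end{claim}

\noindent\emph{Proof of Claim 2.}
For large $k$, put
$$\Psi_k(u,v)=\sum_{n\in I_k\text{ even}}S_n(u/k)+\sum_{n\in I_k\text{ odd}}S_n(v/k).$$
On $I_k$, compare the tuple $(u/k,v/k,u/k,v/k,\ldots)$ with the constant tuple with entries $(u+v)/2k$. Their partial sums differ by $0$ or by $(u-v)/2k$. So (A) gives $\Psi_k(u,v)-\Phi_k(u+v)\to0$. The same holds for the pairs $(u,0)$ and $(0,v)$. Since $S_n(0)=0$, we have $\Psi_k(u,v)=\Psi_k(u,0)+\Psi_k(0,v)$, and the claim follows.
\hfill$\Box$\medskip

Extend $\Phi_k$ by $0$ to $\Gamma$. Let $\Lambda_k:X_\infty\to Y$ be the linear map with $\Lambda_ke_i=\Phi_k(e_i)$. By Claim 2, the map $v\mapsto(\Phi_k(v)-\Lambda_kv)_k$ is additive from $\Gamma$ to the vector space of sequences in $Y$ modulo null sequences. It is therefore $\mathbb Q$-linear, and it vanishes on every $e_i$. Hence
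\begin{equation}\label{close}
\Phi_k(v)-\Lambda_kv\to0\qquad(v\in\Gamma).
\end{equation}

The maps $\Lambda_k$ are equicontinuous on each $X_n$. Indeed, fix $i$ and $\eps>0$. By (A) for $(\Phi_k)$ and by \eqref{close}, there is an $m$ such that $\|\Lambda_k(e_i/m)\|<\eps$ for all large $k$. For those $k$, we have $\|\Lambda_k(te_i)\|<\eps$ whenever $|t|\le1/m$. Only finitely many $k$ remain, so $\sup_k\|\Lambda_k(te_i)\|\to0$ as $t\to0$.

By compactness, there are maps $r_n:C_n\to\Gamma\cap X_n$ with finite ranges such that
$$\|v-r_nv\|<2^{-n},\qquad\sup_k\|\Lambda_k(v-r_nv)\|<2^{-n}\qquad(v\in C_n).$$
Using \eqref{close}, choose $k(0)<k(1)<\cdots$ so that $r_n(C_n)\subseteq K_{k(n)}$ and so that $\Phi_{k(n)}$ is within $2^{-n}$ of $\Lambda_{k(n)}$ on $r_n(C_n)$. Let $L_n$ be the restriction of $\Lambda_{k(n)}$ to $X_n$. Then
$$\|L_nv-\Phi_{k(n)}(r_nv)\|<2^{1-n}\qquad(v\in C_n).$$
The sequence $(\Phi_{k(n)})$ is reducing, and summable errors do not affect convergence. So $(L_n)$ is reducing on $(C_n)$.
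\end{proof}

We need the following theorem of Kalton~\cite{K75} (see also~\cite{Dr}). If $T$ is a continuous linear map from $c_0$ to a Fr\'echet space and the images of the unit vectors do not tend to $0$, then $T$ is an isomorphic embedding on $c_0(J)$ for some infinite $J\subseteq\omega$.

\begin{proof}[Proof of Theorem~\ref{frechet}]
Only $(\Rightarrow)$ needs proof. Apply Theorem~\ref{linear} with
\begin{equation}\label{cubes}
C_n=\Big\{\sum_{e_i\in X_n}t_ie_i:|t_i|\le n\Big\}.
\end{equation}
Let $v\in X_\infty$, and let $p_0<q_0<p_1<q_1<\cdots$ with $v\in C_{p_0}$. For $t$ in the unit ball of $c_0$, the series $t_0v-t_0v+t_1v-t_1v+\cdots$ converges. Place its terms at the indices $p_0,q_0,p_1,q_1,\ldots$. By \eqref{series} and scaling,
$$T(t)=\sum_it_i(L_{p_i}v-L_{q_i}v)$$
converges for every $t\in c_0$. The map $T$ is continuous by the Banach--Steinhaus theorem. Since $c_0\not\emb Y$, Kalton's theorem gives $L_{p_i}v-L_{q_i}v\to0$. The indices were arbitrary, so $(L_nv)$ is Cauchy.

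By Lemma~\ref{limit}(1), $\lim_nL_n$ extends to a light linear map $L:X\to Y$. Let $\delta$ witness lightness for $\eps$, and suppose that $\|Lv\|<\delta$. For large $m$, the $\delta$-chain $0,v/m,2v/m,\ldots,v$ shows that $\|v\|\le\eps$. Thus $L$ is an isomorphism onto its range, which is complete and hence closed.
\end{proof}

\begin{corollary}\label{normable}
Let $X$ be a separable Fr\'echet space and $Y$ a separable Banach space. If $E(X)\le_BE(Y)$, then $X$ is isomorphic to a Banach space.
\end{corollary}

\begin{proof}
Take $(L_n)$ for the sets \eqref{cubes}, and put $\nu(v)=\limsup_n\|L_nv\|$ for $v\in X_\infty$. Given $\eps$, take $\delta$ from Lemma~\ref{uniform}. By (A), $\|v\|<\delta$ implies $\nu(v)\le\eps$, so $\nu$ is a finite continuous seminorm. If $\nu(v)<\delta$, choose $m$ with $\|v/m\|<\delta$. Apply (B) to the $m$-tuples $(v/m,\ldots,v/m)$ and $(0,\ldots,0)$ on large indices. This gives $\|v\|<\eps$. So $\nu$ is a norm that induces the topology of the dense subspace $X_\infty$.
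\end{proof}

\section{The Rigid Theorem on Banach spaces}

In this section $X$ is a separable Banach space with an exhaustion $(X_n)$ and closed unit ball $B_X$. For a sequence $z$, put $z(-1)=0$ and
$$z^{(m)}=(z(0),\ldots,z(m),z(m),z(m),\ldots).$$
For $z\in\hX$ we have $z^{(m)}\to z$, so $\hX$ is separable. By Sobczyk's theorem \cite[Theorem 2.f.5]{LT}, a copy of $c_0$ in a separable Banach space $Y$ is complemented. Hence $c_0\emb Y$ implies $Y\oplus c_0\cong Y$.

\subsection{From reductions to embeddings}

\begin{lemma}\label{embedding}
Let $Y$ be a Banach space, and let $L_n:X_n\to Y$ be linear maps satisfying \eqref{series} for all $(v_n)\in\prod_nX_n$. Then $Tz=\sum_nL_n(z(n)-z(n-1))$ defines a bounded operator $T:\hX\to Y$. Moreover, there is an operator $R:\hX\to c_0$ such that $(T,R):\hX\to Y\oplus c_0$ is an isomorphic embedding.
\end{lemma}

\begin{proof}
Write $v_n=z(n)-z(n-1)$ and $T_mz=\sum_{n\le m}L_nv_n$. The finite-rank operators $T_m$ converge pointwise to $T$, so they are uniformly bounded. The space of all $z\in\prod_nX_n$ such that $v_n\to0$ and $(T_mz)$ converges is complete under
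$$\|z\|'=\sup_n\|v_n\|+\sup_m\|T_mz\|.$$
By \eqref{series}, this space is $\hX$. The open mapping theorem shows that $\|\cdot\|'$ is equivalent to the norm of $\hX$.

Choose finite sets $\mathcal F_m\subseteq B_{X^*}$ and $\mathcal G_m\subseteq B_{Y^*}$ such that $\|v\|\le2\max_{f\in\mathcal F_m}|f(v)|$ on $X_m$ and $\|y\|\le2\max_{g\in\mathcal G_m}|g(y)|$ on $T_m(\hX)$. Let $Rz$ list, for $m=0,1,\ldots$, the numbers
$$f(v_m)\quad(f\in\mathcal F_m),\qquad g(T_mz-Tz)\quad(g\in\mathcal G_m).$$
Then $R$ is a bounded operator into $c_0$. We have $\|v_m\|\le2\|Rz\|$ and $\|T_mz\|\le2\|Rz\|+2\|Tz\|$. So $\|z\|'\le4\|Rz\|+2\|Tz\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{banach}{\rm(1)} and {\rm(3)}]
(1) If $c_0\not\emb Y$, apply Theorem~\ref{frechet}. Otherwise, apply Theorem~\ref{linear} with $C_n=X_n\cap B_X$. Both sides of \eqref{series} imply $v_n\to0$, and neither is affected by changing finitely many terms. So \eqref{series} holds on all of $\prod_nX_n$. Lemma~\ref{embedding} gives $\hX\emb Y\oplus c_0\cong Y$.

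(3) By (1), it suffices to show that $\hX\emb Y$ implies $X\emb Y$.

Suppose that $X$ has the BAP, and let $A_k$ be finite-rank operators on $X$ tending pointwise to the identity. After small perturbations in norm, we may assume that $A_k(X)\subseteq X_{n_k}$ with $n_0<n_1<\cdots$. Put $(Jv)(n)=A_kv$ for $n_k\le n<n_{k+1}$, and $(Jv)(n)=0$ for $n<n_0$. Then $\|v\|\le\|Jv\|\le\sup_k\|A_k\|\,\|v\|$. So $X\emb\hX\emb Y$.

Suppose that $Y=c_0$. The map $z\mapsto\lim_nz(n)$ sends $\hX$ onto $X$. So $X$ is isomorphic to a quotient of a subspace of $c_0$, and hence to a subspace of a quotient of $c_0$. Every quotient of $c_0$ embeds into $c_0$ by a theorem of Johnson and Zippin~\cite{JZ}.
\end{proof}

\begin{corollary}
We have $E(c_0)<_BE(C[0,1])$. For $0<p<\infty$, the relations $E(l_p)$ and $E(c_0)$ are Borel incomparable.
\end{corollary}

\begin{proof}
The space $c_0$ embeds into $C[0,1]$ but into no $l_p$. Neither $C[0,1]$ nor any $l_p$ embeds into $c_0$. Apply Theorems~\ref{frechet} and~\ref{banach}(3), and Corollary~\ref{normable} for $p<1$.
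\end{proof}

\subsection{From embeddings to reductions}

On $\prod_nX_n$, the map $z\mapsto(z^{(m)})_m$ reduces $E(X)$ to $E(\hX)$. The difficulty is that a general element of $X^\omega$ is not close to $\prod_nX_n$. We move it there in two steps. Say that a map $\Theta$ from a subset of $X^\omega$ to $X^\omega$ \emph{preserves limits} if, for every $v\in X$,
$$z(n)-z'(n)\to v\ \Longrightarrow\ \Theta(z)(n)-\Theta(z')(n)\to v.$$

\begin{lemma}\label{slow}
There is a Borel map $X^\omega\to\prod_m(mB_X)$ that preserves limits.
\end{lemma}

\begin{proof}
We traverse the polygon through the points $z(k)$ slowly. Put $t_{-1}=0$ and
$$t_k=t_{k-1}+2^k\big(1+\|z(k)-z(k-1)\|\big).$$
Let $\gamma:[0,\infty)\to X$ be affine on each $[t_{k-1},t_k]$, with $\gamma(t_k)=z(k)$ for $k\ge-1$. It is $2^{-k}$-Lipschitz on $[t_{k-1},\infty)$. In particular, $\|\gamma(m)\|\le m$. Define $\Theta(z)(m)=\gamma(m)$. This is a Borel map.

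Suppose that $z(k)-z'(k)\to v$, and let $t_k',\gamma'$ correspond to $z'$. The differences between the increments of $z$ and $z'$ tend to $0$, so $|t_k-t_k'|=o(2^k)$. Given $m$, write $m=(1-\lambda)t_{k-1}+\lambda t_k$ with $\lambda\in[0,1]$, and put $m'=(1-\lambda)t_{k-1}'+\lambda t_k'$. As $m\to\infty$, we have $k\to\infty$,
$$\gamma(m)-\gamma'(m')\to v,\qquad|m-m'|=o(2^k).$$
Since $m'\ge t_{k-2}'+2^{k-1}$, both $m$ and $m'$ are at least $t_{k-2}'$ for large $m$. Hence $\|\gamma'(m)-\gamma'(m')\|\le2^{1-k}|m-m'|\to0$, and $\gamma(m)-\gamma'(m)\to v$.
\end{proof}

The second step uses the standard technique of averaging over translations.

\begin{lemma}\label{finite}
If $X$ is approximable, then there are Borel maps $A_m:mB_X\to X_\infty$ with finite ranges such that $(u_m)\mapsto(A_mu_m)$ preserves limits.
\end{lemma}

\begin{proof}
Let $(\phi_n)$ witness approximability. Subdividing segments gives a constant $C$ with $\|\phi_n(u)-\phi_n(u')\|\le C\|u-u'\|+1$ for all $n,u,u'$. It follows that, for every finite $F\subseteq X$ and $\eta>0$, there is a Borel map $\phi:X\to X_\infty$ with finite range such that
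\begin{equation}\label{approx}
\|\phi(u)-\phi(u')\|\le C\|u-u'\|+\eta,\qquad\|\phi(w)-w\|\le\eta
\end{equation}
for all $u,u'\in X$ and $w\in F$. Indeed, take $u\mapsto t\phi_n(u/t)$ with $t=\eta/3$ and $n$ large. Compose it with a Borel map that sends its relatively compact range into a finite subset of $X_\infty$ and moves points by less than $t$.

Let $(v_j)$ be a dense sequence in $X_\infty$, and fix $m$. For $p\in\{0,\ldots,2^m\}^{m+1}$, put $w_p=\sum_{j\le m}p_jv_j$. Take $\phi$ as in \eqref{approx} for $\eta=2^{-m}$ and the set $F$ of all $w_p$. With $P=\{0,\ldots,2^m-1\}^{m+1}$, define for $u\in X$
$$\beta(u,p)=\phi(u+w_p)-w_p,\qquad A_mu=\frac1{|P|}\sum_{p\in P}\beta(u,p).$$
Then $A_m$ has finite range in $X_\infty$ and satisfies the first inequality of \eqref{approx}. Also $\|\beta(u,p)\|\le C\|u\|+2$.

For $j\le m$ and $p\in P$, we have $\beta(u+v_j,p)=\beta(u,p')+v_j$, where $p'$ is obtained by adding $1$ to $p_j$. The symmetric difference of $P$ and its translate has $2^{1-m}|P|$ elements. Hence
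$$\|A_m(u+v_j)-A_mu-v_j\|\le2^{1-m}(C\|u\|+2).$$
So, for $u,u'\in mB_X$ and $j\le m$,
$$\|A_mu-A_mu'-v_j\|\le C\|u-u'-v_j\|+2^{-m}(2Cm+5).$$
If $u_m,u_m'\in mB_X$ and $u_m-u_m'\to v$, then
$$\limsup_m\|A_mu_m-A_mu_m'-v\|\le(C+1)\|v-v_j\|$$
for every $j$. By density, the left side is $0$.
\end{proof}

\begin{remark}\label{reflexive}
Theorem~\ref{counter} uses only reflexive spaces. For them, a standard convexity argument gives the conclusion of Lemma~\ref{finite} directly. View $X$ as a subspace of $C[0,1]$, and let $P_n$ be the partial sum projections of a basis of $C[0,1]$. The functions $(u,f)\mapsto f(P_nu)$ are continuous on the compact space $(B_X,w)\times(B_{X^\perp},w^*)$. They are uniformly bounded and tend to $0$ pointwise, hence weakly. By Mazur's theorem, there are $Q_m\in{\rm conv}\{P_n:n\ge m\}$ with ${\rm dist}(Q_mu,X)\le2^{-m}\|u\|$ for $u\in X$. Take for $A_m:mB_X\to X_\infty$ a Borel map with finite range that is within $(m+1)2^{-m}$ of $Q_m$.
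\end{remark}

\begin{proof}[Proof of Theorem~\ref{banach}{\rm(2)}]
It suffices to prove that $E(X)\le_BE(\hX)$. Composing the maps of Lemmas~\ref{slow} and~\ref{finite} gives a Borel map $X^\omega\to\prod_mX_{n_m}$ that preserves limits, for some $n_0<n_1<\cdots$. Repeat its $m$th coordinate on $[n_m,n_{m+1})$, and put $0$ before $n_0$. We obtain a Borel map $\Theta:X^\omega\to\prod_nX_n$ that preserves limits. Consequently,
$$zE(X)z'\iff\Theta(z)E(X)\Theta(z')\ \mbox{ and }\ (z-\Theta(z))\,E(X;0)\,(z'-\Theta(z')).$$

For $w\in\prod_nX_n$ and $m\le m'$, we have $w^{(m)}\in\hX$ and
$$\|w^{(m')}-w^{(m)}\|=\max_{m\le n\le m'}\|w(n)-w(m)\|.$$
So the linear map $w\mapsto(w^{(m)})_m$ reduces $E(X)$ on $\prod_nX_n$ to $E(\hX)$. Therefore $E(X)\le_BE(\hX)\times E(X;0)$, and Lemma~\ref{absorb} completes the proof.
\end{proof}

\section{Failures of rigidity}

\begin{proof}[Proof of Theorem~\ref{disconnected}]
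Let $\Gamma$ be a countable dense subgroup of $G$. Let $H$ be the group of all $z\in\Gamma^\omega$ that converge in $G$, with the metric
$$d_H(z,z')=\sup_nd(z(n),z'(n))+\sum_{z(n)\ne z'(n)}2^{-n}.$$
This metric is two-sided invariant. It is complete, because a Cauchy sequence stabilizes in each coordinate and converges uniformly. The countably many eventually constant sequences are dense. Finally, $H$ maps continuously and injectively into a product of discrete groups, so it is totally disconnected.

For $x\in G^\omega$, choose $z_x\in\Gamma^\omega$ in a Borel way with $d(x(n),z_x(n))\le2^{-n}$. For $z\in\Gamma^\omega$, the sequence $(z^{(m)})_m$ converges in $H$ iff $z$ converges in $G$. Each map $z\mapsto z^{(m)}$ is a homomorphism. So $x\mapsto(z_x^{(m)})_m$ reduces $E(G)$ to $E(H)$.

For $G=\R$, take instead $H=\{z\in c:\forall n\,(z(n)\in2^{-n}\Z)\}$. This is a closed totally disconnected subgroup of the Banach space $c\cong c_0$. The same argument applies with $z_x(n)=2^{-n}\lfloor2^nx(n)\rfloor$.
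\end{proof}

\begin{remark}
Every continuous homomorphism from $\R$ to the last group $H$ is trivial. On the other hand, a separable Banach space without copies of $c_0$ is strongly NSS \cite[Theorem 6.12]{DZ3}. So, for a separable Banach space $Y$, the first assertion of Theorem~\ref{main} holds for all closed subgroups $H$ of $Y$ exactly when $Y$ is $c_0$-free, that is, when $c_0\not\emb Y$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{counter}]
The Gowers--Maurey space is separable, reflexive, and hereditarily indecomposable, and no hereditarily indecomposable space is isomorphic to a proper closed subspace of itself~\cite{GM}. As Allexandrov, Kutzarova, and Plichko observed~\cite{AKP}, Szankowski's theorem~\cite{Sz} gives a closed subspace $X$ of this space that fails the approximation property. Thus $X$ is reflexive, fails the BAP, and is not isomorphic to any proper closed subspace of itself.

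By Theorem~\ref{banach}(2) (see also Remark~\ref{reflexive}), we have $E(X)\le_BE(\hX)$. Since $c_0\emb\hX$, it follows that
$$E(X\oplus c_0)\le_BE(\hX\oplus c_0)\sim_BE(\hX).$$
Apply Lemma~\ref{embedding} to the inclusions $X_n\to X$. It gives an embedding $(T,R):\hX\to X\oplus c_0$ with $Tz=\lim_nz(n)$. Hence $E(X\oplus c_0)\sim_BE(\hX)$.

Suppose, toward a contradiction, that $J:X\to\hX$ is an isomorphic embedding. The finite-rank operators $J_nv=(Jv)(n)$ converge pointwise to $A=TJ$. There is a $\kappa>0$ such that
$$\|Av\|+\|RJv\|\ge2\kappa\|v\|\qquad(v\in X).$$

The operator $A$ is bounded below on some closed subspace $Z$ of finite codimension. Otherwise, by \cite[Proposition 2.c.4]{LT}, it has norm at most $\kappa$ on some infinite-dimensional closed subspace. Then $RJ$ embeds that reflexive subspace into $c_0$. This is impossible, because every infinite-dimensional closed subspace of $c_0$ contains a copy of $c_0$.

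The space $A(Z)$ also has finite codimension. Otherwise we could extend $A|_Z$ to an isomorphism of $X$ onto a proper closed subspace of $X$. So $A(Z)$ is complemented, and there is an operator $B$ on $X$ with $BAv=v$ for $v\in Z$. The operators $({\rm id}-BA)+BJ_n$ then have finite rank and converge pointwise to the identity. Hence $X$ has the BAP, a contradiction.
\end{proof}

Theorems~\ref{frechet} and~\ref{banach} decide whether $E(X)\le_BE(Y)$ for all pairs of separable Banach spaces, except when $X$ is not approximable and $Y$ contains $\hX$ but not $X$. A recent preprint~\cite{OA} answers Kalton's closely related question on Lipschitz-free spaces in the negative, so approximability should not be expected to be automatic. The remaining case would be settled by a positive answer to the following.

\begin{question}
Is $E(X)\le_BE(\hX)$ for every separable Banach space $X$?
\end{question}

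\end{document}
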